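\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\title{Asymptotically exact inclusion bounds for\\ Dirichlet eigenvalues of Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barnett and Hassell proved that the distance from $E$ to the Dirichlet spectrum $\{E_j\}$ of a piecewise smooth domain is comparable to $\sqrt E$ times the least tension (boundary norm over interior norm) of a Helmholtz solution at energy $E$. We replace this comparison by an identity with a bounded remainder. Let $\Omega\subset\RR^n$ be a Lipschitz domain lying within distance $R$ of the origin, and weight its boundary by $x\cdot\nn$. Then for every $E$ and every $m$, the $m$th largest eigenvalue of the boundary operator governing the tension differs by at most $R^2$ from the $m$th largest of the numbers $2E_j/(E-E_j)^2$. The constant in this remainder is best possible. For star-shaped domains we obtain explicit inclusion bounds for eigenvalues and eigenspaces, with multiplicity and with the optimal leading constant, in every dimension. For the unweighted tension we extend the Barnett--Hassell theorem to Lipschitz domains and to several eigenvalues, with limiting constants that are attained on annuli. Finally, we show that on a generic annulus no nonnegative weight function makes the upper and lower constants agree, whereas an explicit operator weight does so on every Lipschitz domain.
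\end{abstract}

\section{Introduction and main results}

Many accurate methods for computing eigenmodes of a cavity use trial functions that solve the Helmholtz equation exactly and the boundary condition only approximately \cite{FHM,BT,VS}. Their output is certified by an inclusion bound, which converts boundary error into eigenvalue error. Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded Lipschitz domain with outward normal $\nn$. Let $\phi_j$ be real orthonormal Dirichlet eigenfunctions, with
\[
-\Delta\phi_j=E_j\phi_j,\qquad 0<E_1<E_2\le\cdots,\qquad \sigma:=\{E_j\}.
\]
We fix an arbitrary origin and put
\[
R:=\sup_{x\in\Omega}|x|,\qquad \omega:=x\cdot\nn\quad\text{on }\pO .
\]
We call $\Omega$ star-shaped if $\omega\ge0$ almost everywhere. Unlabelled norms and inner products are those of $L^2(\Omega)$.

The aim of this paper is to determine, up to an optimal remainder, how boundary error and distance to the spectrum are related. We first recall what is known. Let $(\Delta+E)u=0$ in $\Omega$, with boundary values $f\in L^2(\pO)$ (Section~\ref{s:op} gives the precise meaning). For a bounded weight $w\ge0$, the tension of $u$ is
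\[
t_w[u]:=\frac1{\|u\|}\Bigl(\int_\pO \frac{|f|^2}{w}\Bigr)^{1/2},
\]
with the convention $0/0=0$ in the integrand. Let $t^w_m$ be the minimum, over $m$-dimensional spaces of data $f$, of the largest tension in the space. We omit $w$ when $w=1$. Let $d_m$ be the $m$th smallest of the distances $|E-E_j|$.

Moler and Payne \cite{MP} proved $d_1\le CE\,t[u]$. Barnett \cite{B09} gained a factor $\sqrt E$ in neighborhoods of $\sigma$ of unspecified size. Barnett and Hassell \cite[Thm.~1.1]{BH} then proved, for piecewise smooth Lipschitz domains and all $E>1$,
\begin{equation}\label{e:BH}
c\sqrt E\,t_1\le d_1\le C\sqrt E\,t_1 .
\end{equation}
This settles the power of $E$ but leaves a gap between $c$ and $C$. For strictly star-shaped \emph{planar} domains they also showed \cite[Thm.~5.1]{BH} that $d_1\sim\sqrt{2E}\,t_1^\omega$ when $E\gg1$ and $t_1^\omega\ll E^{-1/2}$. That proof counts the eigenvalues in a window, which confines it to $n=2$ and introduces a non-explicit constant.

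Two later papers are closely related. A Neumann analogue of \eqref{e:BH} for smooth domains is proved in \cite{BHT}. In \cite{BH14}, eigenfrequencies of smooth strictly star-shaped domains are recovered from a different operator, the Neumann-to-Dirichlet map, with error $O(\eps^2E^{-1/2}+\eps^3)$ at frequency distance $\eps$.

To state our results we measure distance to the spectrum by
\[
\eta_j:=\frac{|E-E_j|}{\sqrt{2E_j}},\qquad \delta_m:=\text{the $m$th smallest of the }\eta_j .
\]
This is only a change of scale. For $E\ge0$ we have (Appendix~\ref{a:dist})
\begin{equation}\label{e:conv}
\bigl|d_m-\delta_m\sqrt{2E+\delta_m^2}\bigr|\le\delta_m^2 .
\end{equation}
For $E\notin\sigma$ let $K:L^2(\pO)\to L^2(\Omega)$ be the solution operator $f\mapsto u$, and let $A(E):=K^*K$, as in \cite{B09,BH}. For a bounded real weight $w$, of either sign, let $\mu^w_1\ge\mu^w_2\ge\cdots$ be the positive eigenvalues of $wA(E)$, completed by zeros if there are only finitely many. When $w\ge0$ we have $\mu^w_m=(t_m^w)^{-2}$.

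Our main result is the following.

\begin{theorem}\label{t:main}
Let $\Omega\subset\RR^n$, $n\ge 2$, be a bounded Lipschitz domain. For all $E\ge0$ with $E\notin\sigma$, and all $m\ge1$,
\begin{equation}\label{e:main}
\bigl|\,\mu_m^\omega-\delta_m^{-2}\,\bigr|\le R^2 .
\end{equation}
In particular, if $\Omega$ is star-shaped, then $|(t^\omega_m)^{-2}-\delta_m^{-2}|\le R^2$. In no dimension does \eqref{e:main} hold for all Lipschitz domains with $R^2$ replaced by $\theta R^2$, $\theta<1$.
\end{theorem}

\begin{corollary}\label{c:incl}
Let $\Omega$ be star-shaped and $E$ as above. Suppose that $t_\omega[u]\le t<1/R$ for all nonzero $u$ in an $m$-dimensional space of Helmholtz solutions. Put $\hat t:=t/\sqrt{1-R^2t^2}$. Then at least $m$ eigenvalues, counted with multiplicity, satisfy
\[
|E_j-E-\hat t^{\,2}|\le\hat t\sqrt{2E+\hat t^{\,2}} .
\]
Conversely, $\delta_m\ge t_m^\omega/\sqrt{1+R^2(t_m^\omega)^2}$.
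\end{corollary}

\begin{remark}
For star-shaped domains it follows that $\delta_m=t_m^\omega(1+O(R^2(t_m^\omega)^2))$ when $Rt_m^\omega\le\frac12$, with an absolute implied constant. So at high energy $d_m\sim\sqrt{2E}\,t_m^\omega$ as soon as $d_m=o(\sqrt E)$, in any dimension. The range in \cite[Thm.~5.1]{BH} is $n=2$, $m=1$, $d_1=o(1)$. The relative error there is of order $\sqrt E\,t_1^\omega$.
\end{remark}

We next treat the unweighted tension on a general domain. Choose a smooth vector field $a$ on $\overline\Omega$ with $a\cdot\nn\ge1$ almost everywhere on $\pO$. One exists by a partition of unity, as in \cite[App.~A]{BH}. Let $\kappa$ be the supremum over $\Omega$ of the largest eigenvalue of $\frac12(\partial_ia_l+\partial_la_i)$. It is positive because $\int_\Omega\dv a>0$. Put
\begin{gather*}
b_1:=\tfrac12\sup|\nabla\dv a|,\qquad
b_2:=2^{-1/2}\bigl(2\sup|a|+E_1^{-1/2}\sup|\dv a|+2b_1/E_1\bigr),\\
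\kappa_E:=\kappa+b_1\max(E,E_1)^{-1/2}.
\end{gather*}

\begin{theorem}\label{t:unw}
Let $\Omega$, $E$ and $m$ be as in Theorem~\ref{t:main}. Then
\begin{equation}\label{e:unw}
\frac{\delta_m^{-2}-R^2}{R}\le t_m^{-2}\le \kappa_E\,\delta_m^{-2}+b_2\,\delta_m^{-1}.
\end{equation}
For $m=1$ the term $R^2$ may be omitted, and \eqref{e:BH} holds for all $E\ge1$ on every bounded Lipschitz domain.
\end{theorem}

\begin{remark}\label{r:lim}
As $E\to\infty$ with $\delta_m\to0$, the ratio $d_m/(\sqrt E\,t_m)$ therefore lies between $\sqrt{2/R}$ and $\sqrt{2\kappa}$, up to $o(1)$. These limiting constants cannot be improved in general; see Section~\ref{s:const}.
\end{remark}

The same method gives the optimal leading constant in the eigenfunction bound \cite[Thm.~1.2]{BH}, and it applies to clusters.

\begin{theorem}\label{t:efn}
Let $E\ge0$, and let $J$ be a finite set of indices with $\eta:=\min_{j\notin J}\eta_j>0$. Let $\Pi_J$ be the orthogonal projection onto the span of $\{\phi_j\}_{j\in J}$. Every nonzero Helmholtz solution $u$ at energy $E$ satisfies
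\[
\frac{\|u-\Pi_Ju\|}{\|u\|}\le\sqrt{\kappa_E\eta^{-2}+b_2\eta^{-1}}\;t[u].
\]
If $\Omega$ is star-shaped, then also
\[
\frac{\|u-\Pi_Ju\|}{\|u\|}\le\sqrt{\eta^{-2}+R^2}\;t_\omega[u].
\]
For $E\notin\sigma$, the last square root cannot be replaced by any number smaller than $\eta^{-1}$.
\end{theorem}

When $\omega$ changes sign, \eqref{e:main} remains true, but $\mu_1^\omega$ is no longer bounded below by the tension of a single trial function. It is then natural to ask for a positive weight that gives $c=C$ in \eqref{e:BH}. Section~\ref{s:non} answers this: in general no weight \emph{function} does (Theorem~\ref{t:ann}), but a weight \emph{operator} always does in the limit $d_m=o(\sqrt E)$ (Theorem~\ref{t:op}).

We finish the introduction with the main ingredient of the proofs. Write
\[
L:=-\Delta-E\quad\text{on}\quad\V:=\{v\in H^1_0(\Omega):\Delta v\in L^2(\Omega)\},\qquad
Q_w(v):=\int_\pO w\,(\partial_\nn v)^2 .
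\]

\begin{theorem}[quasi-orthogonality]\label{t:qo}
Let $v=\sum c_j\phi_j\in\V$ be real, and let $\delta,h>0$.
\begin{enumerate}
\item[(i)] If $c_j=0$ whenever $\eta_j<\delta$, then $Q_\omega(v)\le(\delta^{-2}+R^2)\|Lv\|^2$.
\item[(ii)] If $c_j=0$ whenever $\eta_j>\delta$, and $\delta\le1/R$, then $Q_\omega(v)\ge(\delta^{-2}-R^2)\|Lv\|^2$.
\item[(iii)] If $c_j=0$ whenever $|E_j-E|>h$, then $\bigl|Q_\omega(v)-2\|\nabla v\|^2\bigr|\le\frac12R^2h^2\|v\|^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The starting point is Barnett's generalization \cite{B04,B06} of Rellich's identity \cite{R}:
\begin{equation}\label{e:pair}
\int_\pO\omega\,\partial_\nn\phi_i\,\partial_\nn\phi_j=2E_i\ip{\phi_i}{\phi_j}+\tfrac14(E_i-E_j)^2\ip{|x|^2\phi_i}{\phi_j}.
\end{equation}
In \cite{BH} the entries of this matrix are estimated one at a time and then summed. We keep $|x|^2$ as a bounded operator, so that the number of eigenvalues never enters. Part (iii) is the simplest instance. It sharpens, for the weight $\omega$, the window estimates of \cite[Thm.~1.3]{BH} and Xu \cite{X}, which build on \cite{HT}. The main work is in part (i), which treats the entire complement of a window at once.
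\end{remark}

Section~\ref{s:qo} proves Theorem~\ref{t:qo}. Section~\ref{s:op} connects $Q_w$ with the tension, and Section~\ref{s:pf} deduces the bounds stated above. Section~\ref{s:sharp} proves that the remainder is optimal. Positive weights on general domains are studied in Section~\ref{s:non}, and values of the constants in Section~\ref{s:const}.

\section{Quasi-orthogonality inside and outside a window}\label{s:qo}

All functions are real unless stated otherwise. The results for complex trial functions follow by taking real and imaginary parts. We use the following form of the Rellich identity, justified in Appendix~\ref{a:rel}.

\begin{lemma}\label{l:rel}
If $v\in\V$ then $\partial_\nn v\in L^2(\pO)$. For every smooth vector field $a$ on $\overline\Omega$,
\begin{equation}\label{e:rel}
Q_{a\cdot\nn}(v)=2\int_\Omega\sum_{i,l}\partial_ia_l\,\partial_iv\,\partial_lv
-2\ip{Lv}{a\cdot\nabla v+\tfrac12v\dv a}+\int_\Omega v\,\nabla v\cdot\nabla\dv a .
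\end{equation}
\end{lemma}

Let $Dv:=x\cdot\nabla v+\frac n2v$. The choice $a=x$ gives
\begin{equation}\label{e:QD}
Q_\omega(v)=2\|\nabla v\|^2-2\ip{Lv}{Dv}.
\end{equation}
For $v\in H^1_0(\Omega)$, integration by parts shows $\ip{Dv}{v}=0$. Hence $\|x\cdot\nabla v\|^2=\|Dv\|^2+\frac{n^2}4\|v\|^2$, and so
\begin{equation}\label{e:hardy}
\|Dv\|\le R\|\nabla v\|,\qquad \|v\|\le\frac{2R}n\|\nabla v\| .
\end{equation}
Let $Y=|x|^2-c$, with $c$ any constant. Multiplication by $Y$ preserves $\V$, and
\begin{equation}\label{e:comm}
L(Yv)=YLv-4Dv .
\end{equation}
Substituting in \eqref{e:QD} gives the quadratic form version of \eqref{e:pair}:
\begin{equation}\label{e:QY}
Q_\omega(v)=2\|\nabla v\|^2+\tfrac12\ip{Lv}{L(Yv)}-\tfrac12\ip{Lv}{YLv}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:qo}]
(i) Take $Y=|x|^2$ and normalize so that $\|Lv\|=1$. On $\V$ consider the symmetric form
\[
B(y,z):=\ip{Ly}{Lz}-2\delta^2\ip{\nabla y}{\nabla z}
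=\sum_j2E_j(\eta_j^2-\delta^2)\ip{y}{\phi_j}\ip{z}{\phi_j}.
\]
Let $P$ be the spectral projection onto the modes with $\eta_j\ge\delta$. Then $B$ is nonnegative on $P\V$, which contains $v$. Define $b\in[0,1]$ by
\[
b^2:=B(v,v)=1-2\delta^2\|\nabla v\|^2 .
\]
Since $B$ is diagonal in the eigenbasis, Cauchy--Schwarz on $P\V$ gives
\[
B(v,Yv)=B(v,PYv)\le b\,B(PYv,PYv)^{1/2}\le b\,\|L(Yv)\| .
\]
Put $p:=\|\,|x|Lv\|$, so that $\ip{Lv}{YLv}=p^2$. By \eqref{e:comm} and \eqref{e:hardy},
\[
\|L(Yv)\|\le Rp+4R\|\nabla v\| .
\]
Also $\ip{\nabla v}{\nabla(Yv)}=\int_\Omega|x|^2|\nabla v|^2-n\|v\|^2\le R^2\|\nabla v\|^2$. Therefore
\[
\ip{Lv}{L(Yv)}=B(v,Yv)+2\delta^2\ip{\nabla v}{\nabla(Yv)}
\le bRp+4bR\|\nabla v\|+R^2(1-b^2).
\]
Inserting this into \eqref{e:QY},
\[
Q_\omega(v)\le\frac{1-b^2}{\delta^2}+\tfrac12(bRp-p^2)+2bR\|\nabla v\|+\tfrac12R^2(1-b^2).
\]
The second term is at most $b^2R^2/8$. For the third,
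\[
2bR\|\nabla v\|\le\frac{b^2}{\delta^2}+R^2\delta^2\|\nabla v\|^2=\frac{b^2}{\delta^2}+\tfrac12R^2(1-b^2).
\]
Adding up, $Q_\omega(v)\le\delta^{-2}+R^2(1-\frac78b^2)\le\delta^{-2}+R^2$.

(ii) Take $Y=|x|^2-R^2/2$, so that $|Y|\le R^2/2$. Integration by parts and \eqref{e:hardy} give
\[
\|\nabla(Yv)\|^2=\int_\Omega Y^2|\nabla v|^2-2n\int_\Omega Yv^2
\le\Bigl(\frac14+\frac4n\Bigr)R^4\|\nabla v\|^2\le\frac94R^4\|\nabla v\|^2 .
\]
Put $q:=\sqrt2\,\delta\|\nabla v\|$. Whenever $c_j\ne0$ we have $|E_j-E|\le\sqrt2\,\delta\sqrt{E_j}$. Hence $\|Lv\|\le q$, and
\[
|\ip{Lv}{L(Yv)}|=\Bigl|\sum_j(E_j-E)^2c_j\ip{Yv}{\phi_j}\Bigr|
\le\sqrt2\,\delta\,\|Lv\|\,\|\nabla(Yv)\|\le\tfrac32R^2q^2 .
\]
By \eqref{e:QY},
\[
Q_\omega(v)\ge(\delta^{-2}-\tfrac34R^2)q^2-\tfrac14R^2\|Lv\|^2 .
\]
The coefficient of $q^2$ is positive because $\delta\le1/R$. So we may replace $q$ by $\|Lv\|$, which gives the claim.

(iii) With $Y$ as in (ii), both $\ip{Lv}{L(Yv)}=\ip{L^2v}{Yv}$ and $\ip{Lv}{YLv}$ are at most $\frac12R^2h^2\|v\|^2$ in absolute value. Apply \eqref{e:QY}.
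\end{proof}

For the unweighted form we have the following counterpart of part (i).

\begin{lemma}\label{l:Q1}
For $v\in\V$,
\begin{equation}\label{e:Q1}
Q_1(v)\le2\kappa_E\|\nabla v\|^2+\sqrt2\,b_2\|\nabla v\|\,\|Lv\| .
\end{equation}
If $v$ is as in Theorem~\ref{t:qo}(i), then $Q_1(v)\le(\kappa_E\delta^{-2}+b_2\delta^{-1})\|Lv\|^2$.
\end{lemma}

\begin{proof}
Since $Q_1\le Q_{a\cdot\nn}$ and $\|v\|\le E_1^{-1/2}\|\nabla v\|$, Lemma~\ref{l:rel} gives
\[
Q_1(v)\le2\kappa\|\nabla v\|^2+\bigl(2\sup|a|+E_1^{-1/2}\sup|\dv a|\bigr)\|\nabla v\|\,\|Lv\|+2b_1\|v\|\,\|\nabla v\| .
\]
In the last term use
\[
\|v\|\le\max(E,E_1)^{-1/2}\|\nabla v\|+E_1^{-1}\|Lv\| .
\]
For $E\le E_1$ this follows from Poincar\'e's inequality. For $E>E_1$ it follows by solving the quadratic inequality $E\|v\|^2\le\|\nabla v\|^2+\|Lv\|\,\|v\|$. This proves \eqref{e:Q1}. Under the hypothesis of Theorem~\ref{t:qo}(i) we have $\sqrt2\,\delta\|\nabla v\|\le\|Lv\|$, which gives the second claim.
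\end{proof}

\section{Tension as a Rayleigh quotient}\label{s:op}

We say that $u\in L^2(\Omega)$ is a Helmholtz solution with boundary values $f\in L^2(\pO)$ if
\begin{equation}\label{e:green}
\ip{u}{Lv}=-\int_\pO f\,\partial_\nn v\qquad\text{for all }v\in\V .
\end{equation}
By Green's formula this includes every $u\in H^1(\Omega)$ with $(\Delta+E)u=0$, with $f$ its trace.

Let $E\notin\sigma$, so that $L:\V\to L^2(\Omega)$ is invertible. Then \eqref{e:green} has the unique solution $u=Kf$, where
\[
K^*F=-\partial_\nn L^{-1}F .
\]
If $F_i\to0$ weakly, then $\|\nabla L^{-1}F_i\|\to0$, and \eqref{e:Q1} shows that $K^*F_i\to0$ in norm. So $K$ is compact.

The nonzero eigenvalues of $wA(E)=wK^*K$ coincide, with multiplicity, with those of the compact self-adjoint operator $KwK^*$. The quadratic form of the latter is
\begin{equation}\label{e:form}
\ip{KwK^*F}{F}=Q_w(L^{-1}F).
\end{equation}
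If $w\ge0$, the data of finite tension are of the form $f=w^{1/2}g$, with $g\in L^2(\pO)$ vanishing where $w$ does. Thus $1/t_m^w$ is the $m$th singular value of $Kw^{1/2}$, and $\mu_m^w=(t_m^w)^{-2}$ as claimed.

Choose indices $j_1,j_2,\dots$, listing each mode once, with $\eta_{j_m}=\delta_m$. Let $S_m$ be the span of $\phi_{j_1},\dots,\phi_{j_m}$, and $S_0=\{0\}$. These spaces and their orthogonal complements are preserved by $L^{-1}$. So \eqref{e:form} and the min--max principle give, for any bounded real $w$,
\begin{equation}\label{e:minmax}
\min_{0\ne v\in S_m}\frac{Q_w(v)}{\|Lv\|^2}\;\le\;\mu_m^w\;\le\;\sup_{0\ne v\in\V\cap S_{m-1}^\perp}\frac{Q_w(v)}{\|Lv\|^2}.
\end{equation}
The supremum is nonnegative by compactness, so this also holds when $\mu_m^w=0$.

\section{Proofs of the inclusion bounds}\label{s:pf}

\begin{proof}[Proof of \eqref{e:main} and Corollary~\ref{c:incl}]
Take $w=\omega$ in \eqref{e:minmax} and $\delta=\delta_m$ in Theorem~\ref{t:qo}. Part (i) applies on $\V\cap S_{m-1}^\perp$ and gives $\mu_m^\omega\le\delta_m^{-2}+R^2$. If $\delta_m\le1/R$, part (ii) applies on $S_m$ and gives $\mu_m^\omega\ge\delta_m^{-2}-R^2$. If $\delta_m>1/R$, this lower bound holds because $\mu_m^\omega\ge0$.

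Under the hypothesis of the corollary, $t^{-2}\le\mu_m^\omega\le\delta_m^{-2}+R^2$. So at least $m$ indices have $\eta_j\le\hat t$. Solving $(E_j-E)^2\le2\hat t^{\,2}E_j$ for $E_j$ gives the stated interval. The converse is the lower bound on $\mu_m^\omega$, rearranged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unw}]
The upper bound follows from \eqref{e:minmax} and Lemma~\ref{l:Q1}. Since $\omega\le R$, we have $Q_1\ge Q_\omega/R$, so the lower bound follows as in the previous proof. For $m=1$ it improves to $t_1^{-2}\ge\delta_1^{-2}/R$, because $Q_\omega(\phi_j)=2E_j$ by \eqref{e:QD}.

Lemma~\ref{l:dist} shows that $\delta_1^2\le E_1$. Hence
\[
R^{-1}\le\frac{\delta_1^2}{t_1^2}\le\kappa+b_1E_1^{-1/2}+b_2E_1^{1/2}.
\]
The same lemma shows that $d_1$ is comparable to $\sqrt E\,\delta_1$ for $E\ge1$. This proves \eqref{e:BH}, which is trivial for $E\in\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:efn}]
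Let $F=u-\Pi_Ju$ and
\[
v=\sum_{j\notin J}\frac{\ip{u}{\phi_j}}{E_j-E}\,\phi_j\in\V,
\]
so that $Lv=F$. For $w\ge0$, \eqref{e:green} and Cauchy--Schwarz give
\[
\|F\|^2=\ip{u}{Lv}\le t_w[u]\,\|u\|\,Q_w(v)^{1/2}.
\]
Now use Lemma~\ref{l:Q1} for $w=1$, or Theorem~\ref{t:qo}(i) for $w=\omega$, with $\delta=\eta$.

For the last assertion, choose $j\notin J$ with $\eta_j=\eta$ and take $f=\omega\,\partial_\nn\phi_j$. Then $\int_\pO f^2/\omega=2E_j$. By \eqref{e:green}, $\|F\|\ge|\ip{u}{\phi_j}|=2E_j/|E-E_j|=\sqrt{2E_j}/\eta$.
\end{proof}

\section{Sharpness of the remainder}\label{s:sharp}

We now prove the last sentence of Theorem~\ref{t:main}. The proof of Theorem~\ref{t:qo}(i) suggests the example: $Lv$ should be concentrated near the origin, while $v$ oscillates radially near $|x|=R$. Both happen in a dumbbell.

Write $x=(x_1,x')$. For $0<s<\beta$ and $0<\alpha<\frac12$ let
\begin{gather*}
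U_0=(-\alpha,\alpha)\times\{|x'|<\beta\},\qquad U_1=U_0+e_1,\\
\Omega_s=U_0\cup U_1\cup\bigl((0,1)\times\{|x'|<s\}\bigr).
\end{gather*}
This is a Lipschitz domain with $R^2=(1+\alpha)^2+\beta^2$. Let $\chi_0,\chi_1$ be the positive normalized ground states of $U_0,U_1$, extended by zero, and let $\lambda$ be their common eigenvalue.

Fix $\alpha,\beta$ and let $s\to0$. The space $H^1_0(\Omega_s)$ contains $H_0^1(U_0\cup U_1)$. Conversely, a weak $H^1$ limit of its elements vanishes almost everywhere outside $U_0\cup U_1$, and so lies in $H_0^1(U_0\cup U_1)$. By min--max and compactness, the eigenvalues converge to those of $U_0\cup U_1$. Along subsequences, eigenfunctions converge in $H^1(\RR^n)$ to eigenfunctions. Thus $E_1,E_2\to\lambda$, while $E_3$ stays away from $\lambda$. Since $\phi_1$ is positive and symmetric about $x_1=\frac12$, we have, after a choice of sign for $\phi_2$,
\[
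\phi_1\to\frac{\chi_0+\chi_1}{\sqrt2},\qquad \phi_2\to\frac{\chi_1-\chi_0}{\sqrt2}\qquad\text{in }H^1(\RR^n).
\]

Put $k_j=\sqrt{E_j}$ and $\eps=k_2-k_1>0$, and take $E=k_1k_2$. Then $E_1-E=-k_1\eps$ and $E_2-E=k_2\eps$. For small $s$ we have $\delta:=\delta_1=\eps/\sqrt2$, and $\eta_j$ is bounded below for $j\ge3$. Let
\[
v=\frac1{\sqrt2\,\eps}\Bigl(\frac{\phi_1}{k_1}+\frac{\phi_2}{k_2}\Bigr).
\]
Then $\|Lv\|=1$ and $2\|\nabla v\|^2=\delta^{-2}$. Moreover
\[
\eps v\to\lambda^{-1/2}\chi_1,\qquad Lv\to-\chi_0,\qquad \eps^{-1}L^2v\to\lambda^{1/2}\chi_1 .
\]
So \eqref{e:QY} gives
\[
Q_\omega(v)=\delta^{-2}+\tfrac12\int|x|^2(\chi_1^2-\chi_0^2)+o(1)=\delta^{-2}+\tfrac12+o(1).
\]

We now add a correction to $v$. Let $P$ be the projection onto $\{\phi_1,\phi_2\}^\perp$, and put
\[
y=-\delta^2L^{-1}PDv,\qquad \gamma_s=\delta^2\|PDv\|^2 .
\]
Since $D\chi_1$ is orthogonal to $\chi_0$ and $\chi_1$, we have $\gamma_s\to\gamma:=\|D\chi_1\|^2/(2\lambda)$. Also $\|Ly\|^2=\delta^2\gamma_s$, so $\|\nabla y\|=O(\delta)$. The functions $v$ and $y$ involve disjoint sets of modes. Hence \eqref{e:QD} and \eqref{e:hardy} give
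\begin{align*}
Q_\omega(v+y)&=Q_\omega(v)-2\ip{Ly}{Dv}+O(\delta)=Q_\omega(v)+2\gamma_s+O(\delta),\\
\|L(v+y)\|^2&=1+\delta^2\gamma_s .
\end{align*}
Dividing and using \eqref{e:form},
\[
\mu_1^\omega\ge\delta_1^{-2}+\tfrac12+\gamma+o(1).
\]

Finally, $D\chi_1$ is a translate of $D\chi_0+\partial_1\chi_0$. These two terms have opposite parity in $x_1$, so $\gamma\ge\|\partial_1\chi_0\|^2/(2\lambda)$. Take $\alpha=\beta^2$ and let $\beta\to0$. Separation of variables shows that this lower bound tends to $\frac12$, while $R\to1$. This completes the proof of Theorem~\ref{t:main}. \qed

\begin{remark}\label{r:ball}
A remainder of order $R^2$ is needed for balls as well. On the unit ball of $\RR^3$ take $u=\sin(k|x|)/|x|$ and $E=k^2$. Then
\[
t_\omega[u]^{-2}=\frac1{2\sin^2k}-\frac{\cot k}{2k}.
\]
As $k\to\pi j$, a Laurent expansion gives $t_\omega[u]^{-2}-\delta_1^{-2}\to\frac16+\frac1{8\pi^2j^2}$.
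\end{remark}

\section{Domains that are not star-shaped}\label{s:non}

We first show that the sign change of $\omega$ cannot in general be avoided by choosing another weight function.

\begin{theorem}\label{t:ann}
Let $\Omega=\{\rho<|x|<1\}\subset\RR^2$. For all but countably many $\rho\in(0,1)$ the following holds. Let $w\ge0$ be bounded, with mean values $w_0$ and $w_1$ on the inner and outer circles. Suppose that $c,C>0$ and that
\[
c\sqrt E\,t_1^w\le d_1\le C\sqrt E\,t_1^w
\]
for all large $E\notin\sigma$. Then
\[
c^2\le2w_1,\qquad C^2\ge\frac{2(w_0+w_1)}{1-\rho}.
\]
In particular $C/c\ge(1-\rho)^{-1/2}$.
\end{theorem}

\begin{proof}
The separated eigenfunctions are $r^{-1/2}U(r)\Theta(\theta)$. Here $\Theta$ is a combination of $\cos l\theta$ and $\sin l\theta$, $l\ge0$, normalized in $L^2(0,2\pi)$, and
\[
-U''+\Lambda r^{-2}U=E_{l,s}U,\qquad U(\rho)=U(1)=0,\qquad\int_\rho^1U^2\,dr=1,
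\]
with $\Lambda=l^2-\frac14$ and $s\ge1$. Each $E_{l,s}$ is a simple eigenvalue of this problem, so it is real analytic in $\rho$. By min--max,
\[
E_{l,s}=\frac{\pi^2s^2}{(1-\rho)^2}+\Lambda+o(1)\qquad\text{as }\rho\to1 .
\]
So no two of these functions of $\rho$ coincide, and their values are pairwise distinct outside a countable set. Fix $\rho$ outside that set.

Let $E\to E_*:=E_{l,s}$. Then $(E_*-E)L^{-1}$ converges in norm, as a map into $\V$, to the projection onto the $E_*$-eigenspace. By \eqref{e:form},
\begin{equation}\label{e:slope}
\frac{d_1^2}{E\,(t_1^w)^2}\;\to\;\max_\Theta\frac1{E_*}\int_0^{2\pi}\bigl(U'(1)^2w(1,\theta)+U'(\rho)^2w(\rho,\theta)\bigr)\Theta^2\,d\theta .
\end{equation}
Rellich's identity reads $U'(1)^2-\rho\,U'(\rho)^2=2E_*$. Integrating the derivative of $U'^2+(E_*-\Lambda r^{-2})U^2$ gives $U'(1)^2-U'(\rho)^2=2\Lambda\int U^2r^{-3}dr$. Subtracting,
\[
(1-\rho)\,U'(\rho)^2=2E_*-2\Lambda\int_\rho^1U^2r^{-3}\,dr .
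\]

Take $l=0$ and $s\to\infty$. Then both $U'(\rho)^2/E_*$ and $U'(1)^2/E_*$ tend to $2/(1-\rho)$. So the right side of \eqref{e:slope} tends to $2(w_0+w_1)/(1-\rho)$.

Take instead $s=1$ and $l\to\infty$. We have $E_*\ge\Lambda$, and test functions supported near $r=1$ show that $E_*/\Lambda\to1$. Since $\int U^2r^{-3}dr\ge1$, it follows that $U'(\rho)^2/E_*\to0$ and $U'(1)^2/E_*\to2$. By the Riemann--Lebesgue lemma, the right side of \eqref{e:slope} tends to $2w_1$.
\end{proof}

The obstruction disappears if the weight may be nonlocal. The construction is a version of the a posteriori method of Kuttler and Sigillito \cite{KS}, in which the boundary error is extended by the free resolvent. Functions are now complex.

Let $\mathcal B$ be the ball $\{|x|<2R\}$. Let $\Phi$ be the outgoing fundamental solution of $-\Delta-E$, and define $G:L^2(\mathcal B)\to H^2(\mathcal B)$ by $GF=\Phi*F$. Let $TF$ be the trace of $GF$ on $\pO$. Define
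\[
\|f\|_E:=\inf\{\|F\|_{L^2(\mathcal B)}:TF=f\}=\|(TT^*)^{-1/2}f\|_{L^2(\pO)} .
\]
The weight $TT^*$ has the explicit kernel $\int_{\mathcal B}\Phi(y-x)\overline{\Phi(y'-x)}\,dx$, so no boundary value problem in $\Omega$ is involved in it. The norm is finite on traces of $H^2(\RR^n)$ functions, since a function $W\in H^2$ compactly supported in $\mathcal B$ equals $G(-\Delta-E)W$. Define $\tau_m$ in the same way as $t_m$, using the tension $\|f\|_E/\|u\|$.

\begin{theorem}\label{t:op}
There is a constant $C_n$, depending only on $n$, such that for every bounded Lipschitz domain, all $E\ge R^{-2}$ with $E\notin\sigma$, and all $m\ge 1$,
\[
\bigl|\tau_m^{-1}-d_m^{-1}\bigr|\le C_nR/\sqrt E .
\]
\end{theorem}

\begin{proof}
The map $T$ is an isometry from $(\ker T)^\perp$ onto the space of data with $\|f\|_E<\infty$. So $\tau_m^{-1}$ is the $m$th singular value of $KT$. The function $(GF)|_\Omega-L^{-1}(F|_\Omega)$ lies in $H^1(\Omega)$, solves the Helmholtz equation, and has trace $TF$. Therefore
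\[
KTF=(GF)|_\Omega-L^{-1}(F|_\Omega).
\]
The operator $F\mapsto L^{-1}(F|_\Omega)$ has singular values $d_m^{-1}$. By Weyl's inequality, the difference to be estimated is at most the norm of $G$ on $L^2(\mathcal B)$.

The Agmon--H\"ormander estimate \cite{AH}, \cite[Ch.~14]{H} implies that the outgoing resolvent at energy $1$, restricted on both sides to a ball of radius $\varrho\ge1$, has $L^2$ norm at most a dimensional constant times $\varrho$. Rescaling with $\varrho=2R\sqrt E$ gives $\|G\|\le C_nR/\sqrt E$.
\end{proof}

Thus $d_m/\tau_m=1+O(Rd_m/\sqrt E)$ on every Lipschitz domain. The price is a nonlocal norm and an error of first order rather than second.

\section{Values of the constants, and an example}\label{s:const}

The limiting upper constant in Remark~\ref{r:lim} is $\sqrt{2\kappa}$. For the same field $a$, the value in \cite[Sec.~6]{BH} is $\sqrt{2(\sup|a|+\sup\|\nabla a\|)}$, which is at least $\sqrt{2(1+\kappa)}$. Two cases are especially simple.

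\begin{itemize}
\item Suppose $\omega\ge r>0$. This holds for a convex domain of inradius $r$, with the origin at the center of an inscribed ball. Then $Q_1\le Q_\omega/r$, so
\[
\frac{\delta_m^{-2}-R^2}{R}\le t_m^{-2}\le\frac{\delta_m^{-2}+R^2}{r}.
\]
If $\omega\equiv r$, as for balls, simplices and regular polygons, then $|r\,t_m^{-2}-\delta_m^{-2}|\le R^2$. On these domains the unweighted tension is itself asymptotically exact.

\item Suppose $\pO$ is smooth and is touched at each point by an interior ball of radius $r$. Let $\ell$ be the distance to $\pO$, which is smooth where $\ell<r$. Take $a=-g(\ell)\nabla\ell$, where $g$ is smooth and supported in $[0,r)$, with $g(0)=1$, $0\le g(\ell)\le1-\ell/r$ and $-g'\le(1+\eps)/r$. The eigenvalues of $\nabla a$ are $-g'$ and $g\,\varkappa_i/(1-\ell\varkappa_i)$, where $\varkappa_i\le1/r$ are the principal curvatures. So $\kappa\le(1+\eps)/r$ for any $\eps>0$, and the limiting constants are $\sqrt{2/R}$ and $\sqrt{2/r}$. An annulus has $R=1$ and $r=(1-\rho)/2$. Theorem~\ref{t:ann} with $w=1$ shows that both constants are optimal for it, for all but countably many $\rho$.
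\end{itemize}

As an illustration we reuse the data of \cite[Sec.~7]{BH}, taking the floating-point values reported there as given. The domain is star-shaped with $R\le1.3$. At $E=10005.0213579739$ the trial function has $\sqrt{2E}\,t_\omega\approx3.5\times10^{-10}$. This number was proposed there as an error bound after discarding terms with non-explicit constants. Corollary~\ref{c:incl} shows that it is a valid bound up to a relative correction below $10^{-13}$. The next nearest eigenvalue is reported as $10007.339\ldots$, which gives $\eta\approx0.0164$. Theorem~\ref{t:efn} then bounds the eigenfunction error by about $1.5\times10^{-10}$, compared with $2.7\times10^{-10}$ in \cite{BH}.

\section{Conclusions}

With the Rellich weight, the boundary operator at a single energy determines every number $\delta_m^{-2}$ to within $R^2$. This holds on all Lipschitz domains, and the remainder is optimal in that class. On star-shaped domains it gives inclusion bounds with no unknown constants and with matching leading terms. On general domains matching leading terms can be had from a positive operator weight, but not always from a nonnegative function.

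Two questions are left open. First, we have not found the best remainder within the class of star-shaped domains. By Remark~\ref{r:ball} and Theorem~\ref{t:main} it lies between $R^2/6$ and $R^2$. Second, our bounds give $d_1/(\sqrt{2E}\,t_1^\omega)\to1$ through all energies only when the eigenvalue gaps are $o(\sqrt E)$. This holds whenever the two-term Weyl law does, but we do not know whether it holds for every star-shaped Lipschitz domain.

\appendix
\section{Proof of Lemma~\ref{l:rel}}\label{a:rel}

We use two known facts about bounded Lipschitz domains. First, every $v\in\V$ has $\partial_\nn v\in L^2(\pO)$; see \cite[Ch.~5]{N} or \cite[Thm.~4.24]{M}. Second, $C^\infty(\overline\Omega)$ is dense, for the natural norm, in
\[
\{v\in H^1(\Omega):\ \Delta v\in L^2(\Omega),\ v|_\pO\in H^1(\pO),\ \partial_\nn v\in L^2(\pO)\};
\]
see \cite{CD} and \cite[App.~A]{MS}.

For smooth $v$, apply the divergence theorem to $2(a\cdot\nabla v)\nabla v-|\nabla v|^2a$. Both sides of the resulting identity are continuous in the norm just mentioned, so it extends to $v\in\V$. For such $v$ the tangential gradient on $\pO$ vanishes, and we obtain
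\[
Q_{a\cdot\nn}(v)=2\ip{\Delta v}{a\cdot\nabla v}+2\int_\Omega\sum_{i,l}\partial_ia_l\,\partial_iv\,\partial_lv-\int_\Omega|\nabla v|^2\dv a .
\]
Using $\Delta v=-Lv-Ev$ and integrating by parts,
\begin{align*}
2\ip{\Delta v}{a\cdot\nabla v}&=-2\ip{Lv}{a\cdot\nabla v}+E\int_\Omega v^2\dv a,\\
\int_\Omega|\nabla v|^2\dv a&=\ip{Lv}{v\dv a}+E\int_\Omega v^2\dv a-\int_\Omega v\,\nabla v\cdot\nabla\dv a .
\end{align*}
Substitution gives \eqref{e:rel}. \qed

\section{Scaled and unscaled distances to the spectrum}\label{a:dist}

\begin{lemma}\label{l:dist}
For $E\ge0$, inequality \eqref{e:conv} holds and $\delta_1^2\le E_1$. For $E\ge1$, $E\notin\sigma$, the ratio $d_1/(\sqrt E\,\delta_1)$ lies between positive constants depending only on $E_1$.
\end{lemma}

\begin{proof}
Solving $(E_j-E)^2=2\eta_j^2E_j$ shows that $|E_j-E|$ equals $h_+(\eta_j)$ or $h_-(\eta_j)$, where
\[
h_\pm(\eta)=\eta\sqrt{2E+\eta^2}\pm\eta^2,\qquad h_-(\eta)=\frac{2E\eta}{\sqrt{2E+\eta^2}+\eta}.
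\]
Both functions are nondecreasing. Hence $h_-(\delta_m)\le d_m\le h_+(\delta_m)$, which is \eqref{e:conv}.

If $E\le E_1$, then $\delta_1^2\le\eta_1^2\le E_1/2$. If $E>E_1$, we use the trial function of \cite[App.~B]{BH}. Choose a coordinate with $\|\partial_l\phi_1\|^2\le E_1/n$, and let $v=\phi_1\exp(i\sqrt{E-E_1}\,x_l)$. Then $\|\nabla v\|^2=E$ and $\|Lv\|^2\le4EE_1/n$. Since $2\delta_1^2\|\nabla v\|^2\le\|Lv\|^2$, we get $\delta_1^2\le2E_1/n\le E_1$.

The last assertion follows from this bound and $h_-(\delta_1)\le d_1\le h_+(\delta_1)$.
\end{proof}

\end{document}
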